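\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Con}[Thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Adm}{\operatorname{Adm}}
\renewcommand{\phi}{\varphi}
\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=10mm]}{\end{enumerate}}

\begin{document}
\title[Minimal ideals and cohomology]{The minimal ideals and the cohomology of pseudo-finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

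\begin{abstract}
A semigroup is right pseudo-finite if finitely many pairs generate its universal right congruence by derivations of bounded length. We solve two problems of Gould, Miller, Quinn-Gregson and Ru\v{s}kuc: to determine which simple semigroups can be the minimal ideal of such a semigroup, and to decide whether pseudo-finiteness has a homological description.
A simple semigroup $K$ is such an ideal precisely when its translational hull is right pseudo-finite. This splits into a condition internal to $K$ and a condition on the way the hull acts on $K$, and for completely simple semigroups both can be read from the sandwich matrix. We show that no Borel criterion can replace them. Every completely simple semigroup whose subgroups have order at most $2$ occurs, but over any larger countable group, or simple monoid, the sandwich matrices that occur form a complete analytic set.
For the second problem, we prove that a countable monoid $S$ is right pseudo-finite if and only if $H^1(S,\ell^\infty(S))=0$, whereas the augmented ring $\Z S$ does not determine pseudo-finiteness, even for finitely presented monoids.
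\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A monoid is right pseudo-finite when it has a Cayley graph of finite diameter with respect to some finite set, which need not generate it. An equivalent formulation, suitable for all semigroups, is that finitely many pairs generate the universal right congruence, and that a bounded number of steps suffices to pass between any two elements. Left pseudo-finiteness is dual. Precise definitions are given in Section~\ref{sec:prelim}.

The notion is due to White \cite{White}, who proved that a monoid $S$ is left pseudo-finite exactly when the augmentation ideal of $\ell^1(S)$ is finitely generated as a left ideal. He was led to it by the conjecture of Dales and \.Zelazko \cite{DZ} that an infinite-dimensional unital Banach algebra always has a maximal left ideal that is not finitely generated. Dandan et al.\ \cite{Dandan} placed pseudo-finiteness within the study of monoids of homological type $FP_1$. They asked whether a pseudo-finite semigroup must have a completely simple minimal ideal, and Miller \cite{Miller} showed that it need not. Gould, Miller, Quinn-Gregson and Ru\v{s}kuc \cite{GMQR} then gave several conditions that force a minimal ideal to exist, as well as examples in which there is none. The diameters of many semigroups of transformations and partitions were subsequently computed in \cite{East}.

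Two problems are posed in \cite[Section 9]{GMQR}. The first asks for a complete description of the simple semigroups that arise as minimal ideals of right pseudo-finite semigroups; we call these \emph{realisable}. The only ones ruled out explicitly there are the simple monoids that are not themselves pseudo-finite. The second asks whether pseudo-finiteness, like finite generation of the universal right congruence, can be expressed homologically. The purpose of this paper is to solve both.

In Section~\ref{sec:general} we characterise the realisable semigroups (Theorem~\ref{thm:main}). There are exactly two obstructions, one internal to the semigroup and one involving its translations. In Section~\ref{sec:rees} we express both in terms of sandwich matrices, and find that neither arises for a completely simple semigroup whose subgroups have order at most $2$. It is natural to hope that translations could be removed from the answer in general. In Section~\ref{sec:graphs} we prove that they cannot. Over every simple monoid with at least three elements, the translations of a Rees matrix semigroup can encode the finite-to-one endomorphisms of an arbitrary infinite graph. It follows that realisability is complete analytic (Theorem~\ref{thm:analytic}), and so cannot be expressed by any set of first-order sentences, or even by a sentence of $L_{\omega_1\omega}$.

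Section~\ref{sec:cohomology} deals with the second problem. Pseudo-finiteness turns out to be characterised by cohomology with bounded functions as coefficients (Theorem~\ref{thm:cohomology}). On the other hand, unlike $FP_1$, it is not a property of the trivial module over the monoid ring (Theorem~\ref{thm:ring}). Section~\ref{sec:banach} contains a short application of a counting argument to the conjecture of Dales and \.Zelazko. This is only a partial result: we do not settle the conjecture for all monoid algebras. Some remaining questions are collected in Section~\ref{sec:open}.

\section{Preliminaries: Cayley Graphs and Translations}\label{sec:prelim}

For standard semigroup theory we refer to \cite{Howie}. Transformations are written on the right and composed from left to right, and $\N=\{0,1,2,\dots\}$. Graphs are undirected, and a graph of finite diameter is understood to be connected.

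Let $S$ be a semigroup. A right $S$-act $A$ is \emph{pseudo-finite} if, for some finite $X\subseteq A$, the graph on $A$ with edges $\{xs,ys\}$ ($x,y\in X$, $s\in S^1$) has finite diameter. The semigroup $S$ is \emph{right pseudo-finite} if it is pseudo-finite as a right act over itself. In that case $S^1$ and all homomorphic images of $S$ are right pseudo-finite too \cite[Section 3]{GMQR}.

For $X\subseteq S$, the \emph{Cayley graph} $\Cay(S,X)$ has vertex set $S$ and edges $\{s,xs\}$ ($s\in S$, $x\in X$). Right multiplication by an element of $S$ takes walks to walks, and so does not increase distances. For $K=S$, the following is essentially White's original definition.

\begin{Lem}\label{lem:cayley}
Let $K$ be an ideal of a monoid $S$. Then $S$ is right pseudo-finite if and only if $\Cay(S,X)$ has finite diameter for some finite non-empty $X\subseteq K$.
\end{Lem}

\begin{proof}
An edge $\{xs,ys\}$ of the defining graph gives a walk $xs,s,ys$ in the Cayley graph, and an edge $\{s,xs\}$ of the Cayley graph has the form $\{1s,xs\}$. This proves the statement for $K=S$. In general, choose $c\in K$ and replace $X$ by $\{c\}\cup cX$. The edge $\{s,xs\}$ is then replaced by the walk $s,cxs,xs$.
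\end{proof}

Similarly, the universal right congruence on a monoid $S$ is finitely generated if and only if $\Cay(S,X)$ is connected for some finite $X$. This is equivalent to $S$ being of type right-$FP_1$; see \cite{Kobayashi} and \cite[Theorem 3.10]{Dandan}.

A \emph{bitranslation} $\omega$ of a semigroup $K$ is a pair of maps $a\mapsto\omega a$ and $a\mapsto a\omega$ on $K$ such that
\[
\omega(ab)=(\omega a)b,\qquad (ab)\omega=a(b\omega),\qquad (a\omega)b=a(\omega b)\qquad(a,b\in K).
\]
The bitranslations form a monoid $\Omega(K)$, the \emph{translational hull} of $K$, in which $(\omega\omega')a=\omega(\omega'a)$ and $a(\omega\omega')=(a\omega)\omega'$. If $K$ is an ideal of $S$, then multiplication by $s\in S$ gives a bitranslation $\pi_s$, and $s\mapsto\pi_s$ is a homomorphism $S\to\Omega(K)$. The next construction goes back to Clifford \cite{Clifford50}.

\begin{Lem}\label{lem:hull}
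Let $K$ be a simple semigroup. The disjoint union $\widehat K=\Omega(K)\cup K$, with mixed products $\omega a$ and $a\omega$, is a monoid with minimal ideal $K$, and $\Omega(K)$ is a homomorphic image of $\widehat K$.
\end{Lem}

\begin{proof}
The only case of associativity not contained in the definitions is $(\omega a)\omega'=\omega(a\omega')$. As $K$ is simple we may write $a=bc$, and then both sides equal $(\omega b)(c\omega')$. The simple ideal $K$ is minimal, and $s\mapsto\pi_s$ maps $\widehat K$ onto $\Omega(K)$.
\end{proof}

\section{Minimal Ideals: The General Criterion}\label{sec:general}

We begin by naming the two conditions that will appear in the criterion.

\begin{Def}
A semigroup $K$ is \emph{right bounded} if there exist a finite set $X\subseteq K$ and $n\in\N$ such that, for all $a,b\in K$, the distance from $b$ to $ab$ in $\Cay(K,X)$ is at most $n$.
\end{Def}

\begin{Def}
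Let $X\subseteq K$ and $W\subseteq\Omega(K)$. The graph $\Lambda(K,X,W)$ has vertex set $K$ and edges of two kinds:
\begin{itemize}[leftmargin=*]
\item \emph{inner edges} $\{b,ab\}$, where $a,b\in K$;
\item \emph{outer edges} $\{x\omega,y\omega\}$, where $x,y\in X$ and $\omega\in W$.
\end{itemize}
If $K$ is an ideal of $S$, we write $\Lambda(K,X,S)$ for $\Lambda(K,X,\{\pi_s:s\in S\})$.
\end{Def}

The following result detects pseudo-finiteness on an arbitrary ideal. It is modelled on \cite[Theorem 5.1]{GMQR}, where the ideal is completely simple.

\begin{Prop}\label{prop:ideal}
Let $K$ be an ideal of a monoid $S$. Then $S$ is right pseudo-finite if and only if $K$ is right bounded and $\Lambda(K,X,S)$ has finite diameter for some finite $X\subseteq K$.
\end{Prop}

\begin{proof}
Suppose that $\Cay(S,X)$ has diameter $n$, where $X\subseteq K$ is as in Lemma~\ref{lem:cayley}. Given $a,b\in K$, multiply a shortest walk from $1$ to $a$ on the right by $b$. The result is a walk from $b$ to $ab$ lying in $K$, so $K$ is right bounded. Now fix $x_0\in X$. For each edge $\{s,xs\}$ of $\Cay(S,X)$, the sequence $x_0s,\ xs,\ x_0xs$ is a walk in $\Lambda(K,X,S)$. Hence any two elements of $x_0S$ are at distance at most $2n$ in this graph. Since each $b\in K$ is joined to $x_0b$, the diameter is at most $2n+2$.

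Conversely, by enlarging $X$ we may assume that it is non-empty and witnesses both conditions, the first with bound $n$. In $\Cay(S,X)$ the ends of an inner edge are at distance at most $n$, and the ends of an outer edge are at distance at most $2$. Thus $K$ is a bounded subset of $\Cay(S,X)$. Every $s\in S$ has a neighbour $xs\in K$, so Lemma~\ref{lem:cayley} applies.
\end{proof}

We can now remove the ambient semigroup.

\begin{Thm}\label{thm:main}
The following are equivalent for a simple semigroup $K$:
\begin{thmenumerate}
\item $K$ is realisable;
\item $K$ is right bounded, and $\Lambda(K,X,\Omega(K))$ has finite diameter for some finite set $X\subseteq K$;
\item $\widehat K$ is right pseudo-finite;
\item $\Omega(K)$ is right pseudo-finite.
\end{thmenumerate}
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $K$ be the minimal ideal of a right pseudo-finite semigroup $S$. Apply Proposition~\ref{prop:ideal} to $S^1$, and note that $\Lambda(K,X,S^1)$ is a spanning subgraph of $\Lambda(K,X,\Omega(K))$.

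(2)$\Rightarrow$(3). Apply Proposition~\ref{prop:ideal} to $\widehat K$.

(3)$\Rightarrow$(1) and (3)$\Rightarrow$(4) follow from Lemma~\ref{lem:hull}.

(4)$\Rightarrow$(3). Let $Y$ be a finite set such that $\Cay(\Omega(K),Y)$ has finite diameter, and fix $a\in K$. The graph $\Cay(\widehat K,Y\cup\{a\})$ contains $\Cay(\Omega(K),Y)$, and each $b\in K$ is joined to $\pi_b\in\Omega(K)$ by the walk $b,\ ab=a\pi_b,\ \pi_b$.
\end{proof}

Since $\widehat K$ does not depend on the side, the two-sided problem is solved as well.

\begin{Cor}\label{cor:twosided}
A simple semigroup $K$ is the minimal ideal of a semigroup that is both left and right pseudo-finite if and only if it satisfies condition \textup{(2)} of Theorem~\ref{thm:main} and its dual.
\end{Cor}

In the presence of finite generation, no translations are needed.

\begin{Cor}
Let $K$ be a simple semigroup that is finitely generated as a left ideal. Then $K$ is realisable if and only if $K^1$ is right pseudo-finite. A finitely generated simple semigroup is realisable if and only if it is itself right pseudo-finite.
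\end{Cor}

\begin{proof}
Only the direct implications need proof. Write $K=K^1Y$ with $Y$ finite. In $\Lambda(K,Y,K^1)$ any two members of $Y$ are joined, and every other vertex is joined to a member of $Y$. As $K$ is right bounded by Theorem~\ref{thm:main}, Proposition~\ref{prop:ideal} shows that $K^1$ is right pseudo-finite. Finitely generated right ideals of a right pseudo-finite monoid are pseudo-finite acts \cite[Proposition 4.1]{GMQR}, which gives the last statement.
\end{proof}

\section{Rees Matrix Semigroups}\label{sec:rees}

Throughout this section $T$ is a simple monoid and $K=\M[T;I,J;P]$. Thus $K=I\times T\times J$, with multiplication $(i,s,j)(k,t,l)=(i,sp_{j,k}t,l)$, and $K$ is simple. We assume that $P$ is \emph{normal}, by which we mean that for some $i_0\in I$ we have $p_{j,i_0}=1$ for all $j\in J$. Every completely simple semigroup has such a representation with $T$ a group \cite[Chapter 3]{Howie}.

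We regard the columns of $P$ as functions $J\to T$, and we multiply functions pointwise. Let $\C(P)$ consist of all right multiples of columns:
\[
\C(P)=\{\,j\mapsto p_{j,i}t\;:\;i\in I,\ t\in T\,\}.
\]
In particular, $\C(P)$ contains the constant functions. For $F:J\to T$ and $\phi:J\to J$, put $F^\phi(j)=F(j\phi)$. We call $\phi$ \emph{admissible} if there exists $\psi:J\to T$ such that $\psi F^\phi\in\C(P)$ for every column $F$ of $P$. The set of admissible maps is denoted by $\Adm(P)$; it depends only on $\C(P)$. When $T$ is a group the next lemma is well known; see \cite{Petrich}.

\begin{Lem}\label{lem:translations}
The bitranslations of $K$ are precisely the pairs of maps
\[
(i,t,j)\omega=(i,t\psi(j),j\phi),\qquad \omega(i,t,j)=(\alpha(i),\beta(i)t,j),
\]
where $\phi:J\to J$, $\psi:J\to T$, $\alpha:I\to I$ and $\beta:I\to T$ satisfy
\begin{equation}\label{eq:link}
\psi(j)\,p_{j\phi,i}=p_{j,\alpha(i)}\,\beta(i)\qquad(i\in I,\ j\in J).
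\end{equation}
The maps $\phi$ that arise are the admissible ones, and they form a monoid.
\end{Lem}

\begin{proof}
Let $\omega\in\Omega(K)$ and put $e_j=(i_0,1,j)$, so that $(i,t,j)e_l=(i,t,l)$. Since $e_j\omega=e_j(e_j\omega)$, we may write $e_j\omega=(i_0,\psi(j),j\phi)$. Then $(i,t,j)\omega=(i,t,j)(e_j\omega)$ has the stated form. Next fix $l\in J$. Since $\omega(i,1,l)=(\omega(i,1,l))e_l$, we may write $\omega(i,1,l)=(\alpha(i),\beta(i),l)$, and the second formula follows from $(i,t,j)=(i,1,l)(i_0,t,j)$.

Any pair of maps of this form satisfies the first two laws for a bitranslation, and the third law is equivalent to \eqref{eq:link}. Given $\phi$, functions $\psi,\alpha,\beta$ satisfying \eqref{eq:link} exist exactly when $\phi$ is admissible. Finally, $\omega\mapsto\phi$ is a monoid homomorphism.
\end{proof}

\begin{Thm}\label{thm:rees}
The semigroup $K$ is realisable if and only if it is right bounded and $J$ is pseudo-finite as a right $\Adm(P)$-act.
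\end{Thm}

\begin{proof}
Inner edges preserve the third coordinate, and every $(i,t,j)$ is joined to $e_j$ by an inner edge. So each set $I\times T\times\{j\}$ has diameter at most $2$ in $\Lambda(K,X,\Omega(K))$. Contract each of these sets to a point. By Lemma~\ref{lem:translations}, we obtain the graph on $J$ with edges $\{j\phi,j'\phi\}$, where $\phi\in\Adm(P)$ and $j,j'$ are third coordinates of members of $X$. One of these two graphs has finite diameter if and only if the other does, so the result follows from Theorem~\ref{thm:main}.
\end{proof}

We record a sufficient condition for right boundedness, to be used in the next section.

\begin{Lem}\label{lem:bounded}
Suppose that there are $j_0,j_1\in J$ such that, for every $t\in T$, some $F\in\C(P)$ has $F(j_0)=1$ and $F(j_1)=t$. Then $K$ is right bounded.
\end{Lem}

\begin{proof}
Take $X=\{e_{j_0},e_{j_1}\}$ and fix $l\in J$. If $F(j)=p_{j,i}s$ for all $j$, then $(i,s,l)$ is joined in $\Cay(K,X)$ to both $(i_0,F(j_0),l)$ and $(i_0,F(j_1),l)$. Hence each $(i_0,t,l)$ is within distance $2$ of $e_l$, and each $(i,s,l)$ is within distance $3$ of $e_l$. It remains to note that $b$ and $ab$ have the same third coordinate.
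\end{proof}

For groups we have an exact condition, a variant of condition (3a) in \cite[Theorem 5.1]{GMQR}. This yields a description of all realisable completely simple semigroups.

\begin{Cor}\label{cor:cs}
Let $G$ be a group and let $P$ be normal. Then $\M[G;I,J;P]$ is realisable if and only if:
\begin{thmenumerate}
\item there are finite non-empty sets $E\subseteq G$ and $J_0\subseteq J$, and $n\in\N$, such that each element of $G$ is a product of at most $n$ members of
$E\cup\{p_{j,i}\,p_{j',i}^{-1}:j,j'\in J_0,\ i\in I\}$; and
\item $J$ is pseudo-finite as a right $\Adm(P)$-act.
\end{thmenumerate}
\end{Cor}

\begin{proof}
We show that (1) is equivalent to right boundedness. Suppose that the non-empty set $X$ witnesses right boundedness with bound $m$. Let $J_0$ be the set of third coordinates of members of $X$, fix $j_0\in J_0$, and define $h(i,g,l)=p_{j_0,i}g$. If $b=(i,g,l)$ and $x\in X$ has third coordinate $j$, then
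\[
h(xb)=h(x)\,\bigl(p_{j,i}\,p_{j_0,i}^{-1}\bigr)\,h(b).
\]
For each $g\in G$, the vertices $e_l$ and $(i_0,g,l)=(i_0,g,l)e_l$ are at distance at most $m$, and their images under $h$ are $1$ and $g$. So (1) holds with $E=\{h(x)^{\pm1}:x\in X\}$ and $n=2m$.

Conversely, assume (1) and put $X=\{i_0\}\times(E\cup\{1\})\times J_0$. The vertex $(i_0,g,l)$ is joined to $(i_0,fg,l)$ for each $f\in E$. For $j,j'\in J_0$, it shares the neighbour $(i,p_{j',i}^{-1}g,l)$ with $(i_0,p_{j,i}p_{j',i}^{-1}g,l)$. Hence all vertices with third coordinate $l$ lie within distance $2n+1$ of $e_l$.
\end{proof}

\begin{Cor}\label{cor:two}
Every completely simple semigroup whose subgroups have order at most $2$ is the minimal ideal of a monoid that is both left and right pseudo-finite.
\end{Cor}

\begin{proof}
By duality and Corollary~\ref{cor:twosided}, it is enough to check the conditions of Corollary~\ref{cor:cs}. The first holds because $G$ is finite. If every column of $P$ is constant, then all maps $J\to J$ are admissible, and the second holds too.

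Otherwise $|G|=2$, and some column $f$ has $f(j_0)\ne f(j_1)$ for suitable $j_0,j_1$. Given $j,j'\in J$, let $\phi$ send the fibre of $f$ containing $j_0$ to $j$, and the other fibre to $j'$. For any column $F$, the function $F^\phi$ is constant on each fibre of $f$. Since $|G|=2$, it is either constant or a right multiple of $f$. Thus $\phi$ is admissible, with $\psi=1$, and $\{j_0\phi,j_1\phi\}=\{j,j'\}$.
\end{proof}

\section{A Construction from Graphs}\label{sec:graphs}

We now show that the behaviour in Corollary~\ref{cor:two} breaks down as soon as a third element is available. Throughout this section $T$ is a simple monoid with $|T|\ge3$, and graphs have no loops. An \emph{endomorphism} of a graph is a map on its vertices that sends adjacent vertices to adjacent vertices.

\begin{Con}\label{con:matrix}
Let $\Gamma$ be an infinite graph with vertex set $J$. Let $I$ be the set of functions $f:J\to T$ whose \emph{support} $\{j:f(j)\ne1\}$ is finite, and which satisfy the appropriate one of the following conditions.
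\begin{itemize}[leftmargin=*]
\item If $T$ is a group, we fix $c\in T\setminus\{1\}$. We require that $f$ never takes the value $c$, and never takes the same non-identity value at two adjacent vertices.
\item If $T$ is not a group, we require that no two vertices in the support of $f$ are adjacent.
\end{itemize}
Put $p_{j,f}=f(j)$ and $K(T,\Gamma)=\M[T;I,J;P]$. The constant function $1$ lies in $I$, so $P$ is normal.
\end{Con}

\begin{Prop}\label{prop:endo}
The semigroup $K(T,\Gamma)$ is right bounded, and $\Adm(P)$ consists precisely of the constant maps and the finite-to-one endomorphisms of $\Gamma$.
\end{Prop}

\begin{proof}
For $k\in J$ and $t\in T$, let $t_k$ be the function with value $t$ at $k$ and $1$ elsewhere. It lies in $I$ unless $T$ is a group and $t=c$. Since $J$ is infinite, each $F\in\C(P)$ takes one value $F(\infty)$ at all but finitely many vertices, and $F=f\,F(\infty)$ for some $f\in I$.

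If $\phi$ is constant, then so is each $f^\phi$. If $\phi$ is a finite-to-one endomorphism, then $f^\phi\in I$ for each $f\in I$. In both cases $\phi$ is admissible, with $\psi=1$.

Conversely, let $\phi$ be admissible and non-constant, and choose $\psi$ so that $F_f=\psi f^\phi\in\C(P)$ for all $f\in I$. Taking $f=1$ shows that $\psi\in\C(P)$; put $\gamma=\psi(\infty)$. Then
\begin{equation}\label{eq:infty}
F_f(\infty)=\begin{cases}\gamma f(k)&\text{if }k\phi^{-1}\text{ is infinite},\\ \gamma&\text{if }\phi\text{ is finite-to-one}.\end{cases}
\end{equation}
In each of two cases we prove that $K(T,\Gamma)$ is right bounded and that $\phi$ is a finite-to-one endomorphism.

\smallskip
\emph{Case 1: $T$ is a group.} Fix $h\in T\setminus\{1,c\}$. We first observe that
\begin{equation}\label{eq:ratios}
\{f(k')f(k)^{-1}:f\in I\}=T\qquad\text{whenever }k\ne k'.
\end{equation}
Indeed, $g\ne c$ is obtained from $f=g_{k'}$. The element $c$ is obtained from the function with $f(k')=ch$, $f(k)=h$ and value $1$ elsewhere. Right boundedness now follows from Lemma~\ref{lem:bounded}, using the functions $f\,f(k)^{-1}$.

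For every $F\in\C(P)$ we have $F\,F(\infty)^{-1}\in I$, so this function omits the value $c$. Suppose that $k\phi^{-1}$ is infinite, and choose $j$ with $j\phi=k'\ne k$. By \eqref{eq:infty},
\[
F_f(j)F_f(\infty)^{-1}=\psi(j)\,f(k')f(k)^{-1}\,\gamma^{-1},
\]
and by \eqref{eq:ratios} this equals $c$ for some $f$, a contradiction. Thus $\phi$ is finite-to-one.

Taking $f=g_{j\phi}$, we now see that $\psi(j)g\gamma^{-1}\ne c$ for all $j\in J$ and $g\ne c$. The bijection $g\mapsto\psi(j)g\gamma^{-1}$ of $T$ therefore fixes $c$, and so $\psi(j)=c\gamma c^{-1}$. Hence $\psi$ is constant, necessarily with value $\gamma$, and $\gamma f^\phi\gamma^{-1}\in I$ for every $f\in I$.

Suppose that $j,j'$ are adjacent but $j\phi,j'\phi$ are not; they may be equal. The function $f$ with value $h$ on $\{j\phi,j'\phi\}$ and $1$ elsewhere lies in $I$. But $\gamma f^\phi\gamma^{-1}$ takes the value $\gamma h\gamma^{-1}\ne1$ at both $j$ and $j'$, a contradiction. So $\phi$ is an endomorphism.

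\smallskip
\emph{Case 2: $T$ is not a group.} Right boundedness follows from Lemma~\ref{lem:bounded}, using the functions $t_k$. Some element of $T$ is not left invertible. Moreover,
\begin{equation}\label{eq:noleast}
\bigcap_{t\in T}Tt=\emptyset.
\end{equation}
For otherwise this intersection is the unique minimal left ideal of $T$. It is then a two-sided ideal \cite[Theorem 2.1]{Clifford48}, and so contains $1$, making every element left invertible.

For every $F\in\C(P)$ we have $F(j)\in T\,F(\infty)$ for all $j$, and of any two adjacent vertices at least one has value $F(\infty)$. Suppose that $k\phi^{-1}$ is infinite, and choose $j$ with $j\phi\ne k$. Taking $f=t_k$ in \eqref{eq:infty} gives $\psi(j)=F_f(j)\in T\gamma t$ for every $t\in T$, contrary to \eqref{eq:noleast}. Thus $\phi$ is finite-to-one.

For any $j$, taking $f=t_{j\phi}$ now gives $\psi(j)t\in T\gamma$ for all $t\in T$. Hence $T=T\psi(j)T\subseteq T\gamma$, so $\gamma$ is left invertible.

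Suppose that $j,j'$ are adjacent but $j\phi,j'\phi$ are not. Choose $t$ that is not left invertible, and let $f\in I$ have value $t$ on $\{j\phi,j'\phi\}$ and $1$ elsewhere. Neither $F_f(j)=\psi(j)t$ nor $F_f(j')=\psi(j')t$ is left invertible, so neither equals $F_f(\infty)=\gamma$. This contradiction shows that $\phi$ is an endomorphism.
\end{proof}

Next we choose $\Gamma$ so that its endomorphisms detect an infinite clique in a given graph.

\begin{Con}\label{con:graph}
Let $\Delta$ be a graph with vertex set $\N$. The graph $\Gamma_\Delta$ has two connected components.
\begin{itemize}[leftmargin=*]
\item The first consists of a countably infinite clique $Q$ and a further vertex $u$, adjacent to exactly one vertex $q\in Q$.
\item The second consists of a countably infinite clique $Q'$, an infinite path $r_0,r_1,r_2,\dots$ that meets $Q'$ only in $r_0$, and, for each $n\ge1$, a separate copy $\Delta_n$ of $\Delta$ with every vertex joined to $r_n$.
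\end{itemize}
\end{Con}

\begin{Prop}\label{prop:clique}
The semigroup $K(T,\Gamma_\Delta)$ is realisable if and only if $\Delta$ contains an infinite clique.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:rees} and Proposition~\ref{prop:endo}, we must decide whether the vertex set $J$ is pseudo-finite under the constant maps and the finite-to-one endomorphisms.

Suppose that $\Delta$ has an infinite clique. Then each $r_n$ lies in an infinite clique of $\Gamma_\Delta$, and so every vertex $j$ has a neighbour $k$ lying in an infinite clique $R$. Define $\phi$ to fix the second component pointwise, to map $Q$ bijectively onto $R$ with $q\phi=k$, and to send $u$ to $j$. This is a finite-to-one endomorphism with $\{u\phi,r_0\phi\}=\{j,r_0\}$. Hence the graph on $J$ determined by the set $\{u,r_0\}$ has diameter at most $2$.

Suppose now that $\Delta$ has no infinite clique. Then every infinite clique of $\Gamma_\Delta$ lies in $Q$ or in $Q'$. An endomorphism maps infinite cliques to infinite cliques, and so maps $Q\cup Q'$ into itself. It therefore does not increase the distance $h(j)$ from a vertex $j$ to $Q\cup Q'$, and this distance is always finite. Let $J_0\subseteq J$ be finite, with $h\le m$ on $J_0$. If $j,j'\in J_0$ and $j\phi\ne j'\phi$ for an admissible $\phi$, then $\phi$ is an endomorphism, so $h(j\phi),h(j'\phi)\le m$. Since $h(r_{m+1})=m+1$, the vertex $r_{m+1}$ is isolated in the graph determined by $J_0$. Thus $J$ is not pseudo-finite.
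\end{proof}

Recall that a subset of a Polish space is \emph{analytic} if it is a projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of $\N^\N$ is its preimage under a continuous map; it is then not Borel. The ill-founded trees on $\N$ form a complete analytic set \cite[Theorem 27.1]{Kechris}. Passing from a tree to its comparability graph shows that the same is true of the graphs on $\N$ that contain an infinite clique.

We can now state the main result of this section. In it, $T^{\N\times\N}$ carries the product of the discrete topologies.

\begin{Thm}\label{thm:analytic}
Let $T$ be a simple monoid, for instance a group.
\begin{thmenumerate}
\item If $|T|\le2$, then every Rees matrix semigroup over $T$ is realisable.
\item If $|T|\ge3$, then some right bounded Rees matrix semigroup over $T$ is not realisable.
\item If $|T|\ge3$ and $T$ is countable, then the set
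\[
\mathcal O_T=\{P\in T^{\N\times\N}:\M[T;\N,\N;P]\text{ is realisable}\}
\]
is complete analytic.
\end{thmenumerate}
\end{Thm}

\begin{proof}
A finite simple monoid is a group, so (1) follows from Corollary~\ref{cor:two}. For (2), take $\Delta$ with no edges in Proposition~\ref{prop:clique}.

For (3), write $K_P=\M[T;\N,\N;P]$, and note that its underlying set is countable and independent of $P$. A graph on this set has only countably many edges. So, by Theorem~\ref{thm:main}, $P\in\mathcal O_T$ if and only if there is a sequence $(\omega_m)$ of pairs of maps on this set such that:
\begin{itemize}[leftmargin=*]
\item each $\omega_m$ is a bitranslation of $K_P$;
\item $K_P$ is right bounded; and
\item $\Lambda(K_P,X,\{\omega_m:m\in\N\})$ has finite diameter for some finite $X$.
\end{itemize}
These are Borel conditions on the pair $(P,(\omega_m))$, so $\mathcal O_T$ is analytic.

The vertex set of $\Gamma_\Delta$ does not depend on $\Delta$, and we identify it with $\N$. List the finitely supported functions $\N\to T$ as $f_0=1,f_1,f_2,\dots$. Let the $i$th column of $P_\Delta$ be $f_i$ if $f_i$ satisfies the condition of Construction~\ref{con:matrix} for $\Gamma_\Delta$, and the constant function $1$ otherwise. Each column depends on only finitely many adjacencies of $\Delta$, so $\Delta\mapsto P_\Delta$ is continuous.

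The matrix $P_\Delta$ is the sandwich matrix of $K(T,\Gamma_\Delta)$ with the constant column repeated. This repetition does not alter $\C(P)$, so it affects neither the admissible maps nor the hypothesis of Lemma~\ref{lem:bounded}. By the proof of Proposition~\ref{prop:clique}, $P_\Delta\in\mathcal O_T$ if and only if $\Delta$ has an infinite clique. Hence $\mathcal O_T$ is complete analytic.
\end{proof}

\begin{Cor}
Let $G$ be a countable group of order at least $3$. Among the countable completely simple semigroups with maximal subgroups isomorphic to $G$, the realisable ones cannot be singled out by a set of first-order sentences, or by a sentence of $L_{\omega_1\omega}$.
\end{Cor}

\begin{proof}
The models of such sentences on a fixed countable set form a Borel set \cite[Proposition 16.7]{Kechris}, and the multiplication table of $\M[G;\N,\N;P]$ depends continuously on $P$. So $\mathcal O_G$ would be Borel.
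\end{proof}

\begin{Rem}
When $T$ is a finite group, parts (2) and (3) of Theorem~\ref{thm:analytic} also hold for minimal ideals of semigroups that are pseudo-finite on both sides. By Corollary~\ref{cor:twosided}, it is enough to see that $K(T,\Gamma_\Delta)$ always satisfies the dual of Theorem~\ref{thm:main}(2).

The dual of right boundedness holds because $(i,g,j)(i_0,g^{-1},j_0)=(i,1,j_0)$. For the other condition, choose distinct vertices $q_g\in Q$ for $g\in T\setminus\{1,c\}$, and let $f_*\in I$ have value $g$ at $q_g$ and $1$ elsewhere. Given $f\in I$, let $\phi$ send each $f^{-1}(g)$ to $q_g$, and the remaining vertices injectively into the rest of $Q$. This is a finite-to-one endomorphism, so \eqref{eq:link} holds with $\psi=1$, $\beta=1$ and $\alpha(F)=F^\phi$. The resulting bitranslation takes the pair of columns $(1,f_*)$ to $(1,f)$, as required.
\end{Rem}

\section{Pseudo-finiteness and Cohomology}\label{sec:cohomology}

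Let $S$ be a monoid and $V$ a right $\Z S$-module. A \emph{derivation} is a map $\partial:S\to V$ with $\partial(st)=\partial(s)\cdot t+\partial(t)$. It is \emph{inner} if there is $v\in V$ with $\partial(s)=v\cdot s-v$ for all $s$. The group $H^1(S,V)=\operatorname{Ext}^1_{\Z S}(\Z,V)$ consists of the derivations modulo the inner ones.

A \emph{Banach $S$-module} is a real Banach space on which $S$ acts on the right by linear contractions. For such a module, the bounded derivations modulo the inner ones form the bounded cohomology group $H^1_b(S,V)\subseteq H^1(S,V)$. An example is the space $\ell^\infty(S)$ of bounded real functions on $S$, with $(f\cdot t)(s)=f(ts)$.

For groups, cohomology with coefficients in $\ell^\infty$ was studied by Gersten \cite{Gersten}, and boundedness of all derivations is closely related to strong boundedness \cite{Bergman,Cornulier}. The following theorem adapts these ideas to monoids.

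\begin{Thm}\label{thm:cohomology}
The following are equivalent for a monoid $S$:
\begin{thmenumerate}
\item $S$ is right pseudo-finite;
\item $S$ is of type right-$FP_1$, and $H^1_b(S,V)=H^1(S,V)$ for every Banach $S$-module $V$;
\item $S$ is of type right-$FP_1$, and $H^1(S,\ell^\infty(S))=0$.
\end{thmenumerate}
If $S$ is countable, then the words `of type right-$FP_1$' may be omitted from \textup{(2)} and \textup{(3)}.
\end{Thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\Cay(S,X)$ have diameter $n$, with $X$ finite. Then $S$ is of type right-$FP_1$. A derivation satisfies $\partial(1)=0$ and
\[
\|\partial(xs)-\partial(s)\|=\|\partial(x)\cdot s\|\le\|\partial(x)\|,
\]
so it is bounded by $n\max_{x\in X}\|\partial(x)\|$.

(2)$\Rightarrow$(3). Let $\partial:S\to\ell^\infty(S)$ be a derivation, and put $h(t)=\partial(t)(1)$. Evaluating the identity for $\partial(ts)$ at $1$ gives $\partial(t)(s)=h(ts)-h(s)$. Since $\partial$ is bounded, so is $h$, and hence $\partial$ is inner. The hypothesis $FP_1$ was not used here.

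(3)$\Rightarrow$(1). Suppose that $h:S\to\mathbb R$ is a function such that $h\cdot t-h$ is bounded for each $t\in S$. Then $t\mapsto h\cdot t-h$ is a derivation into $\ell^\infty(S)$, so it equals $t\mapsto f\cdot t-f$ for some bounded $f$. Evaluating at $1$ gives $h(t)-h(1)=f(t)-f(1)$, and so $h$ is bounded.

Now choose a finite $X$ with $\Cay(S,X)$ connected, and let $h(s)$ be the distance from $1$ to $s$. The distance from $s$ to $ts$ is at most $h(t)$, so $|h(ts)-h(s)|\le h(t)$. Thus $h$ is bounded, and $S$ is right pseudo-finite.

Finally, let $S=\{t_1,t_2,\dots\}$ be countable, and assume only that $H^1(S,\ell^\infty(S))=0$. In $\Cay(S,S)$, assign length $k$ to each edge $\{s,t_ks\}$, and let $h(s)$ be the least total length of a walk from $1$ to $s$. This is finite, and $|h(t_ks)-h(s)|\le k$. As above, $h$ is bounded, say by $n$. A walk of total length at most $n$ has at most $n$ edges, all belonging to $\Cay(S,\{t_1,\dots,t_n\})$. This graph therefore has finite diameter.
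\end{proof}

\begin{Rem}
For uncountable monoids the hypothesis $FP_1$ is needed. Every subadditive length function on the symmetric group of an infinite set is bounded \cite{Bergman,Cornulier}, and so every derivation into a Banach module is bounded. However, an infinite group is not pseudo-finite.
\end{Rem}

The module $\ell^\infty(S)$ is defined using the particular basis $S$ of $\Z S$. Properties such as $FP_n$ and cohomological dimension depend only on the ring $\Z S$ and its augmentation $\Z S\to\Z$. We now show that no property of this kind can describe pseudo-finiteness.

\begin{Thm}\label{thm:ring}
There exist finitely presented monoids $M$ and $N$ such that $\Z M\cong\Z N$ as augmented rings, $M$ is right pseudo-finite, and $N$ is not.
\end{Thm}

\begin{proof}
For $n\in\N$, define transformations of $\N$ as follows:
\[
\begin{array}{c|ccccc}
 & c_n & t_n & a_n & u_n & b_n\\ \hline
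\text{image of }0 & n & n & n & 0 & 0\\
\text{image of }k\ge1 & n & k+n & n+1 & k+n & n+1
\end{array}
\]
Let $M=\{u_n,b_n,c_n:n\in\N\}$ and $N=\{t_n,a_n,c_n:n\in\N\}$.

Put $t=t_1$, $u=u_1$, $q=a_0=b_0$, $c=c_0$ and $d=c_1$. These maps satisfy the relations in
\begin{gather*}
\langle u,q,c,d\mid xc=c,\ xd=d\ \ (x\in\{u,q,c,d\}),\ cu=cq=c,\ dq=d,\ uq=qq=q\rangle,\\
\langle t,q,c\mid tc=qc=cc=cq=c,\ qq=q,\ tq=ct\rangle.
\end{gather*}
In the first presentation every word reduces to one of $u^n$, $qu^n$, $du^n$, $c$, and these represent the distinct members of $M$. In the second every word reduces to one of $t^n$, $qt^n$, $ct^n$, and these represent the distinct members of $N$. Hence $M$ and $N$ are monoids with these finite presentations.

Let $V$ be the free abelian group with basis $\{[k]:k\in\N\}$, and regard transformations of $\N$ as endomorphisms of $V$. Let $z_n$ be the endomorphism that sends $[0]$ to $[n]-[n+1]$ and annihilates the other basis elements. The endomorphisms $t_n,c_n,z_n$ ($n\in\N$) are linearly independent: apply a linear relation first to $[k]$ for large $k$, and then to $[0]$. Let $R$ be their $\Z$-span. We have
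\[
a_n=c_{n+1}+z_n,\qquad b_n=c_{n+1}+z_0+\dots+z_n,\qquad u_n=t_n+z_0+\dots+z_{n-1},
\]
so both $M$ and $N$ are bases of $R$. It follows that $R$ is a ring and that $\Z M\cong R\cong\Z N$. Both augmentations are given by the action of $R$ on $V/V_0\cong\Z$, where $V_0$ is the subgroup of elements with coefficient sum zero. So the isomorphism preserves them.

In $\Cay(M,\{c_0,c_1\})$, each $u_n$ and $b_n$ is joined to $c_0=c_0u_n=c_0b_n$, and $c_{n+1}=c_1b_n$ is joined to $b_n$. Thus $M$ is right pseudo-finite.

On the other hand, every $s\in N$ satisfies $|ks-ls|\le|k-l|$ for all $k,l\in\N$. So the function $h(s)=0s$ satisfies $|h(xs)-h(s)|\le h(x)$. Since $h$ is unbounded, no Cayley graph of $N$ with respect to a finite set has finite diameter.
\end{proof}

\section{Convolution Algebras}\label{sec:banach}

By White's theorem, the conjecture of Dales and \.Zelazko holds for $\ell^1(S)$ whenever $S$ is not left pseudo-finite. We add a condition that also applies to many pseudo-finite monoids. The separation argument is borrowed from Jamison's theorem \cite{Jamison} on the eigenvalues of power-bounded operators. Here scalars are complex, and a \emph{character} is a homomorphism into the circle group.

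\begin{Prop}\label{prop:dz}
Suppose that an infinite monoid $S$ has a commutative subsemigroup $C$ with more than $|S|$ characters. Then $A=\ell^1(S)$ has a maximal left ideal that is not finitely generated.
\end{Prop}

\begin{proof}
Let $\chi$ be a character of $C$. We claim that the elements $c-\chi(c)1$ ($c\in C$) generate a proper left ideal. Suppose instead that $1=\sum_{i=1}^kb_i(c_i-\chi(c_i)1)$, and put
\[
y=\prod_{i=1}^k\Bigl(\frac1n\sum_{j=1}^n\chi(c_i)^{-j}c_i^j\Bigr)\in\ell^1(C).
\]
The linear extension of $\chi$ has norm $1$ and maps $y$ to $1$, so $\|y\|\ge1$. However, $\|(c_i-\chi(c_i)1)y\|\le2/n$, so $\|y\|\le(2/n)\sum_i\|b_i\|$. For large $n$ this is a contradiction.

Choose a maximal left ideal $L_\chi$ containing all these elements. It is closed, and its distance from $1$ is at least $1$. If $\chi'\ne\chi$, then by passing to powers we find $c\in C$ with $|\chi(c)-\chi'(c)|\ge1$. So the element $l=c-\chi(c)1\in L_\chi$ has norm at most $2$ and distance at least $1$ from $L_{\chi'}$.

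Assume that each $L_\chi$ is finitely generated, say by $a_1,\dots,a_k$. By the open mapping theorem there is an integer $m$ such that every $l\in L_\chi$ equals $\sum b_ia_i$ with $\sum\|b_i\|\le m\|l\|$. Fix a dense set $D\subseteq A$ with $|D|=|S|$, and choose $d_i\in D$ with $\|a_i-d_i\|<1/(4m)$. If $\chi$ and $\chi'$ gave the same tuple $(m,d_1,\dots,d_k)$, then every element of $L_\chi$ of norm at most $2$ would be at distance less than $1$ from $L_{\chi'}$. Hence distinct characters give distinct tuples. There are only $|S|$ tuples, a contradiction.
\end{proof}

\begin{Cor}
The conjecture of Dales and \.Zelazko holds for $\ell^1(S)$ whenever $S$ is a non-periodic monoid with $|S|<2^{\aleph_0}$. It also holds when $S$ is a monoid of binary relations on an infinite set $X$ that contains the symmetric group on $X$.
\end{Cor}

\begin{proof}
An infinite monogenic semigroup has $2^{\aleph_0}$ characters. In the second case $|S|=2^{|X|}$, and $S$ contains a copy of the group $(\Z/2\Z)^X$, which has $2^{2^{|X|}}$ characters.
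\end{proof}

\section{Open Problems and Future Research}\label{sec:open}

Theorem~\ref{thm:main} applies to all simple semigroups, but the examples of Section~\ref{sec:graphs} all contain idempotents. It would be interesting to know whether realisability remains complete analytic for right simple semigroups without idempotents, or whether these admit a more elementary criterion.

Theorem~\ref{thm:cohomology} suggests a hierarchy of finiteness conditions beginning with pseudo-finiteness. At level $n$ one asks that $S$ be of type right-$FP_n$ and that $H^k(S,\ell^\infty(S))=0$ for $1\le k\le n$. One may ask whether this hierarchy is strict, and where the transformation monoids of \cite{East} lie in it.

Finally, we have not been able to decide the conjecture of Dales and \.Zelazko for the convolution algebra of an arbitrary monoid. Proposition~\ref{prop:dz} gives no information about finitely generated infinite nil semigroups with an identity adjoined, nor about uncountable monoids all of whose commutative subsemigroups have few characters.

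\end{document}
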